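\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pbm}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Goal}{\mathsf{Goal}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\out}[1]{\langle #1\rangle}
\newcommand{\never}{\overline{\infty}}

\begin{document}

\title[Periodic backward induction in reachability games]{Periodic Backward Induction and Secure Equilibria in Quantitative Reachability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{games on graphs, quantitative reachability, subgame perfect equilibrium, secure equilibrium, finite memory}

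\begin{abstract}
We consider turn-based games on finite graphs in which every player wants to enter his goal set in as few steps as possible. Brihaye, Bruy\`ere, De Pril and Gimbert proved that such games have subgame perfect equilibria, and subgame perfect secure equilibria when there are two players. They also proved that the existence of a secure equilibrium is decidable in \textsf{ExpSpace}, and that finite memory suffices for secure equilibria. We obtain all four results from one stronger theorem: for any number of players, there is a subgame perfect secure equilibrium with finite memory. The proof is short and relies on no earlier result. Its main observation is that the moves of backward induction depend only on how the current values compare with each other, and are therefore eventually periodic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{General framework}
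A system with several components, each pursuing its own objective, can be modelled as a multiplayer game on a graph. In a \emph{quantitative reachability game}, each player pays the number of steps that elapse before his goal set is visited. Two refinements of Nash equilibrium are of interest for such games. A \emph{subgame perfect equilibrium} remains an equilibrium after every history. In a \emph{secure equilibrium}~\cite{CHJ06}, a player can neither lower his own cost, nor keep it while harming some opponent and helping none. Brihaye, Bruy\`ere, De Pril and Gimbert~\cite{BBDG13} combined the two notions into that of \emph{subgame perfect secure equilibrium}, and studied the following questions.

\begin{pbm}\label{pb:ex}
Which of these equilibria are guaranteed to exist?
\end{pbm}

\begin{pbm}\label{pb:mem}
When they exist, can they be implemented with finite memory?
\end{pbm}

Their main results are Theorems 2.1, 3.1, 4.1 and 4.2 of~\cite{BBDG13}, which say respectively that
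\begin{enumerate}
\item[(A)] subgame perfect equilibria always exist;
\item[(B)] subgame perfect secure equilibria always exist in two-player games;
\item[(C)] whether a game has a secure equilibrium is decidable in \textsf{ExpSpace};
\item[(D)] a game that has a secure equilibrium has one with finite memory.
\end{enumerate}

\subsection*{Our contribution}
We give short, self-contained proofs of the following statements.
\begin{itemize}
\item Every game has a subgame perfect equilibrium whose only memory is the number of steps played, modulo a fixed period (Theorem~\ref{thm:spe}).
\item Every game has a finite-memory subgame perfect secure equilibrium (Theorem~\ref{thm:spse}).
\end{itemize}
The second statement alone implies (A)--(D), and answers both problems positively for all three notions. It also removes the restriction to two players in (B). This was left open in~\cite{BBDG13}, and we know of no earlier solution. The first statement is proved separately because it shows the idea in its simplest form and gives a better memory.

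The idea is to run backward induction and to record only the \emph{relative order} of the values it produces. This order determines both the next moves and the next order. There are finitely many orders, so the moves eventually repeat, and playing the repeating block forever gives a subgame perfect equilibrium. To make it secure, we break ties against the opponents and restart the construction whenever a new goal set is reached.

\subsection*{Related work}
In~\cite{BBDG13}, (A) and (B) are obtained by applying Kuhn's theorem~\cite{Kuh53} to truncated games and passing to a limit by compactness, as in the general results of Fudenberg and Levine~\cite{FL83} and Harris~\cite{Har85}. That proof of (A) is already short, but gives no information on memory. We keep its use of long finite horizons, and replace the limit by the pigeonhole principle. Finite-memory subgame perfect equilibria were first obtained by Brihaye, Bruy\`ere, Meunier and Raskin~\cite{BBMR15}, through a fixpoint on sets of plays described in monadic second-order logic.

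The proofs of (C) and (D) take up most of~\cite{BBDG13}. They normalize a given equilibrium by removing cycles and redesigning punishments with auxiliary zero-sum games. The closest later work is that of De Pril, Flesch, Kuipers, Schoenmakers and Vrieze~\cite{DFKSV14}. They prove that secure equilibria exist for bounded continuous payoffs, which covers our games and already implies (C). Their proof eliminates actions in infinitely many rounds, using the values of zero-sum games, takes a limit by compactness, and adds punishing strategies. Their theorem asserts neither subgame perfection nor finite memory. Our proof needs none of these constructions.

We borrow two ideas. Breaking ties by the sum of all payoffs comes from the \emph{sum-secure} equilibria of~\cite{DFKSV14}. Treating the game by induction on the set of players who have reached their goals is a standard device, used for instance in~\cite{BBGRB20} to decide the existence of subgame perfect equilibria with bounded costs. In addition, our finite abstraction of the values is similar in spirit to the regions of timed automata~\cite{AD94}. Recent work on subgame perfection treats qualitative objectives~\cite{AMS26} and preferences with finitely many payoffs~\cite{BGMR26}, whereas the costs considered here take infinitely many values.

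\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions and one lemma on preferences. Sections~\ref{sec:spe} and~\ref{sec:spse}, which are independent of each other, prove the two theorems above. Section~\ref{sec:se} deduces (C) and (D).

\section{Preliminaries}\label{sec:prelim}

\subsection{Games, Strategy Profiles and Equilibria}

\begin{defi}
A \emph{quantitative reachability game}, or simply a \emph{game}, is a tuple $\G=(\Pi,V,(V_i)_{i\in\Pi},E,(\Goal_i)_{i\in\Pi})$. Here $\Pi$ is a finite set of players, and $(V,E)$ is a finite directed graph in which every vertex has a successor. The sets $V_i$ partition $V$, and player~$i$ moves at the vertices of $V_i$. The set $\Goal_i\subseteq V$ is his goal set.
\end{defi}

Unlike~\cite{BBDG13}, we allow empty goal sets, which is convenient for induction. We fix a linear order on $V$, used only to break ties.

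A \emph{play} is an infinite path $\rho=\rho_0\rho_1\dots$, and a \emph{history} is a non-empty finite path $h$. Both may start anywhere. We write $|h|$ for the number of edges of $h$ and $\Last(h)$ for its last vertex. A \emph{cost profile} is an element of $(\N\cup\{\infty\})^\Pi$. The cost profile $\Cost(\rho)$ of a play has entries
\[
\Cost_i(\rho)=\min\{k : \rho_k\in\Goal_i\},\qquad\text{where }\min\emptyset=\infty .
\]
We denote by $\never$ the profile whose entries are all $\infty$. For $k\in\N$, the profile $k+x$ is obtained by adding $k$ to every entry of $x$.

A \emph{strategy profile} $\sigma$ maps each history $h$ to a successor of $\Last(h)$. The strategy of player~$i$ is its restriction to the histories ending in $V_i$. The profile is \emph{finite-memory} if it is computed by a finite automaton reading the history. The \emph{outcome} $\out{\sigma}_h$ is the play that begins with $h$ and then follows $\sigma$. A \emph{$j$-deviation after $h$} is a play that begins with $h$ and then follows $\sigma$ at all vertices outside $V_j$. These are exactly the plays that player~$j$ can produce after $h$ by changing his strategy.

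For cost profiles $x$ and $y$, we write $x\prec_j y$ (player~$j$ prefers $y$) if
\[
y_j<x_j,\qquad\text{or}\qquad y_j=x_j,\quad y\neq x\quad\text{and}\quad y_i\ge x_i\ \text{ for all } i\in\Pi .
\]

\begin{defi}
Let $v_0$ be an initial vertex. A strategy profile $\sigma$ is \emph{Nash after $h$} if there is no player $j$ with a $j$-deviation $\rho'$ after $h$ such that $\Cost_j(\rho')<\Cost_j(\out{\sigma}_h)$. It is \emph{secure after $h$} if there is none such that $\Cost(\out{\sigma}_h)\prec_j\Cost(\rho')$. We call $\sigma$
\begin{itemize}
\item a \emph{secure equilibrium} if it is secure after $v_0$;
\item a \emph{subgame perfect equilibrium} if it is Nash after every history starting at $v_0$;
\item a \emph{subgame perfect secure equilibrium} if it is secure after every history starting at $v_0$.
\end{itemize}
\end{defi}

The last notion implies the other two. The profiles that we construct work for all initial vertices at once, so we omit $v_0$ from now on.

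\subsection{A Total Refinement of the Secure Preference}

Let $b=|\Pi|+1$. The \emph{key} of a cost profile $x$ for player~$j$ is the pair
\[
\kappa_j(x)=\bigl(x_j,\ s(x)\bigr),\qquad\text{where } s(x)=\sum_{i\in\Pi}b^{-x_i}\ \text{ and }\ b^{-\infty}=0 .
\]
Keys are ordered lexicographically, and smaller is better. By the \emph{comparison} of $x$ with $y$ we mean which of the relations $<$, $=$, $>$ holds between $\kappa_j(x)$ and $\kappa_j(y)$.

\begin{lem}\label{lem:key}
Let $j$ be a player and let $x,y$ be cost profiles.
\begin{enumerate}
\item If $x\prec_j y$, then $\kappa_j(y)<\kappa_j(x)$.
\item The comparison of $x$ with $y$ is unchanged if we add the same integer to both, or if we replace two equal entries $x_i=y_i$ by another common value.
\item The comparison of $x$ with $y$ is determined by the relative order of their entries and of $\infty$.
\item If $x\ne\never$ and all entries of $y$ exceed all finite entries of $x$, then $x$ compares with $y$ as it does with $\never$.
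\end{enumerate}
\end{lem}

\begin{proof}
Items (1) and (2) are immediate from the definition.

For (3), the digit of $b^{-k}$ in the base-$b$ expansion of $s(x)$ is the number of entries of $x$ equal to $k$, since this number is less than $b$. Hence $s(x)<s(y)$ exactly when there is an integer that occurs a different number of times in $x$ and $y$, and the least such integer occurs more often in $y$.

For (4), if $x_j<\infty$, then $x_j<y_j$, so $\kappa_j(x)<\kappa_j(y)$. If $x_j=\infty$, then $x_j\ge y_j$, and $s(x)>s(y)$ by the criterion just given, so $\kappa_j(x)>\kappa_j(y)$. In both cases the answer is the same for all $y$ that satisfy the hypothesis, and $\never$ is one of them.
\end{proof}

\section{Existence of a Subgame Perfect Equilibrium}\label{sec:spe}

We begin with a strengthening of (A).

\begin{thm}\label{thm:spe}
Every game has a subgame perfect equilibrium $\sigma$ such that $\sigma(h)$ depends only on $\Last(h)$ and on $|h|$ modulo $p$, for some $p\le |V|^{|V|\cdot|\Pi|}$.
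\end{thm}

\begin{proof}
We define cost profiles $x_n(v)$ and moves $w_n(v)$ by backward induction, starting from $x_0(v)=(0,\dots,0)$. For $v\in V_j$, let $w_n(v)$ be the first successor $w$ of $v$ that minimizes $x_n(w)_j$, and let
\[
x_{n+1}(v)_i=\begin{cases}0&\text{if } v\in\Goal_i,\\ 1+x_n(w_n(v))_i&\text{otherwise.}\end{cases}
\]
The \emph{type} of $x_n$ is the set of triples $(i,v,v')$ with $x_n(v)_i\le x_n(v')_i$. It determines $w_n$, and then, by the displayed formula, the type of $x_{n+1}$. A type consists of $|\Pi|$ total preorders on $V$, so there are at most $|V|^{|V|\cdot|\Pi|}$ types. Hence there are $N\in\N$ and $1\le p\le|V|^{|V|\cdot|\Pi|}$ such that $w_{n+p}=w_n$ for all $n\ge N$. We set
\[
\sigma(h)=w_n(\Last(h))\qquad\text{for any } n\ge N \text{ with } n\equiv -|h|-1 \pmod p .
\]

Let $\rho=\out{\sigma}_h$, and suppose that a $j$-deviation $\rho'$ after $h$ satisfies $d=\Cost_j(\rho')<\Cost_j(\rho)$. Then $|h|<d$. Take a multiple $M$ of $p$ with $M>N+d$. At each step $k$ with $|h|\le k<d$, both plays are outside $\Goal_j$ and $\sigma$ prescribes the moves $w_{M-k-1}$. Thus, as $k$ runs from $|h|$ to $d$,
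\[
k+x_{M-k}(\rho_k)_j\ \text{ is constant},\qquad k+x_{M-k}(\rho'_k)_j\ \text{ is non-decreasing},
\]
the latter because $w_{M-k-1}$ is optimal for player~$j$ at his own vertices. The two quantities agree at $k=|h|$, so $x_{M-d}(\rho_d)_j\le x_{M-d}(\rho'_d)_j=0$. As $M-d\ge1$, this means that $\rho_d\in\Goal_j$, contradicting $\Cost_j(\rho)>d$.
\end{proof}

The period cannot always be taken equal to $1$. The next example follows a classical cyclic pattern, found for instance in~\cite{FTV97}.

\begin{exa}
Take three players $i\in\mathbb{Z}/3\mathbb{Z}$. Player~$i$ owns a vertex $A_i$, from which he may \emph{pass} to $A_{i+1}$ or \emph{leave} along a path $A_iB_iC_iD_i^\omega$. Let $\Goal_i=\{D_i,B_{i+1}\}$. From $A_i$, player~$i$ reaches his goal in three steps if he leaves, and in two steps if he passes and player~$i+1$ leaves. He never reaches it if player~$i+2$ is the one who leaves, or if nobody does. In a memoryless subgame perfect equilibrium, player~$i$ would therefore leave if and only if player~$i+1$ passes, which is impossible on a cycle of length three. On the other hand, leaving at even steps and passing at odd steps is a subgame perfect equilibrium.
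\end{exa}

\section{Existence of a Subgame Perfect Secure Equilibrium}\label{sec:spse}

We now prove the main theorem, which contains (A) and (B).

\begin{thm}\label{thm:spse}
Every game, with any number of players, has a finite-memory subgame perfect secure equilibrium.
\end{thm}

The new difficulty is that $\prec_j$ behaves badly under limits. Player~1 prefers $(n,3)$ to $(\infty,4)$ for every $n\in\N$, but he prefers $(\infty,4)$ to the limit $(\infty,3)$. We avoid this by running backward induction only up to the first visit to a goal set, and using an induction hypothesis from there on. The only profile that then has to be approximated is $\never$, which Lemma~\ref{lem:key}(4) allows.

\begin{proof}[Proof of Theorem~\ref{thm:spse}]
By Lemma~\ref{lem:key}(1), it is enough to construct a finite-memory profile $\sigma$ such that, for every history $h$, every player $j$ and every $j$-deviation $\rho'$ after $h$,
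\begin{equation}\label{eq:goal}
\kappa_j\bigl(\Cost(\out{\sigma}_h)\bigr)\le\kappa_j\bigl(\Cost(\rho')\bigr).
\end{equation}
We do so by induction on the number of non-empty goal sets. If there are none, any memoryless profile will do. Otherwise, let $T=\bigcup_{i\in\Pi}\Goal_i$.

\medskip\noindent\emph{Step 1: histories that visit $T$.}
For $u\in T$, let $\G^u$ be the game obtained by emptying every goal set that contains $u$, and let $\sigma^u$ be the profile given for $\G^u$ by the induction hypothesis. If $h$ visits $T$, write $h=gh'$, where $h'$ starts at the first vertex $u$ of $h$ that lies in $T$, and set $\sigma(h)=\sigma^u(h')$.

Consider a play $g\pi$ that begins with $h$. Its cost profile is obtained from that of $\pi$ in $\G^u$ by two operations: change from $\infty$ to $0$ the entries $i$ with $u\in\Goal_i$, and then add the number of vertices of $g$. By Lemma~\ref{lem:key}(2), neither operation affects comparisons. So \eqref{eq:goal} holds for $h$.

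For $u\in T$, let $e(u)=\Cost(\out{\sigma}_u)$. A play that first visits $T$ at step $m$, in the vertex $u$, and follows $\sigma$ from there has cost profile $m+e(u)$.

\medskip\noindent\emph{Step 2: periodic backward induction outside $T$.}
For $u\in T$, let $x_n(u)=e(u)$ for all $n$. For $v\in V_j\setminus T$, let $x_0(v)=\never$ and
\[
x_{n+1}(v)=1+x_n(w_n(v)),
\]
where $w_n(v)$ is the first successor $w$ of $v$ that minimizes $\kappa_j(x_n(w))$.

Let $K$ be the largest finite entry of the profiles $e(u)$. Let $L_n$ be the list formed by all entries $x_n(v)_i$, in a fixed order, followed by $0,1,\dots,K,\infty$. The \emph{type} of $L_n$ records, for each pair of positions, whether the first number is smaller than, equal to or greater than the second. There are finitely many types, and the type of $L_n$ determines $w_n$ by Lemma~\ref{lem:key}(3).

Each number in $L_{n+1}$ is either $0$, or $1$ plus the number at some position of $L_n$. Which case occurs, and which position is used, depends only on $w_n$. This is clear for the entries at vertices outside $T$. All other numbers are constants in $\{0,\dots,K,\infty\}$, and a non-zero constant is $1$ plus a constant. The map $k\mapsto 1+k$ is strictly increasing on $\N\cup\{\infty\}$ and never takes the value $0$. So the type of $L_n$ also determines the type of $L_{n+1}$.

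Consequently there are $N\in\N$ and $p\ge1$ such that $w_{n+p}=w_n$ for all $n\ge N$. For a history $h$ that avoids $T$, we set
\[
\sigma(h)=w_n(\Last(h))\qquad\text{for any } n\ge N \text{ with } n\equiv -|h|-1 \pmod p .
\]
The profile $\sigma$ is finite-memory: it counts steps modulo $p$ until some $u\in T$ is visited, and then runs the automaton of $\sigma^u$.

\medskip\noindent\emph{Step 3: histories that avoid $T$.}
Let $h$ avoid $T$, let $\rho=\out{\sigma}_h$, and let $\rho'$ be a $j$-deviation after $h$. We may assume that $\rho'$ follows $\sigma$ once it has visited $T$, since by Step~1 this modification does not increase the key of its cost profile. Choose an integer $d$ larger than $|h|$ and than all finite entries of $\Cost(\rho)$ and $\Cost(\rho')$. Take a multiple $M$ of $p$ with $M\ge N+d$.

Let $\pi$ be $\rho$ or $\rho'$. Let $m$ be the first step at which $\pi$ visits $T$, or $m=d$ if there is none. In either case $|h|<m\le d$. Put
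\[
y_k=k+x_{M-k}(\pi_k)\quad\text{for } |h|\le k\le m,\qquad\text{and}\qquad y(\pi)=y_m .
\]
For $|h|\le k<m$, the move prescribed by $\sigma$ at step $k$ is $w=w_{M-k-1}(\pi_k)$, and $y_k=(k+1)+x_{M-k-1}(w)$. If $\pi_{k+1}=w$, then $y_{k+1}=y_k$. If not, then $\pi_k\in V_j$, and $\kappa_j(y_k)\le\kappa_j(y_{k+1})$ by the choice of $w$ and Lemma~\ref{lem:key}(2). The first term $y_{|h|}$ is the same for both plays, and $\rho$ always makes the prescribed move. Therefore
\begin{equation}\label{eq:approx}
\kappa_j\bigl(y(\rho)\bigr)\le\kappa_j\bigl(y(\rho')\bigr).
\end{equation}

If $\pi$ visits $T$, then $y(\pi)=m+e(\pi_m)=\Cost(\pi)\neq\never$. If it does not, then $\Cost(\pi)=\never$ and all entries of $y(\pi)$ are at least $d$. So if both plays visit $T$, then \eqref{eq:approx} is \eqref{eq:goal}. If exactly one does, then \eqref{eq:approx} gives \eqref{eq:goal} by Lemma~\ref{lem:key}(4) and the choice of $d$. If neither does, then the two sides of \eqref{eq:goal} are equal.
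\end{proof}

\section{Decidability of the Existence of a Secure Equilibrium}\label{sec:se}

Results (C) and (D) now follow at once.

\begin{thm}\label{thm:se}
Every game has a finite-memory secure equilibrium. In particular, the existence of a secure equilibrium is decidable in constant space, and hence in \textup{\textsf{ExpSpace}}.
\end{thm}

\begin{proof}
The profile of Theorem~\ref{thm:spse} is secure after the initial vertex. So the algorithm that answers ``yes'' on every game is correct.
\end{proof}

\begin{rem}
The equilibrium can also be computed. The profile $e(u)$ is found by running the automaton of $\sigma^u$ from $u$ until a pair formed by a vertex and a memory state repeats. The integers $N$ and $p$ are found by computing $L_0,L_1,\dots$ until a type repeats. We do not claim that this computation runs in exponential space, because the number of types depends on $K$, which may grow at each level of the induction.
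\end{rem}

\section{Conclusion and Perspectives}

Backward induction in a quantitative reachability game is eventually periodic. This fact yields the four main results of~\cite{BBDG13}, and extends the existence of subgame perfect secure equilibria to any number of players, with finite memory.

We have not reproved the complements to these results that are given in~\cite{BBDG13}. One is the extension of (A) to edges carrying a separate positive cost for each player. The others concern secure equilibria with constrained outcomes, namely with costs below given thresholds or with a given set of visited goals.

Two questions remain. First, does Theorem~\ref{thm:spse} hold when the players have different edge costs? In that setting the relative order of the values no longer determines the next order. Second, does exponential memory suffice for subgame perfect secure equilibria, as it does for subgame perfect equilibria by Theorem~\ref{thm:spe}?

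\end{document}
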